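# DISTRIBUTION OF SPECTRAL LINE WIDTHS IN A QUASI-OPTICAL CAVITY RESONATOR WITH RANDOM BULK INHOMOGENEITIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the joint distribution of frequencies and widths of the spectral lines of a cavity resonator containing lossless random inhomogeneities and non-uniform ohmic loss. The result concerns the true complex eigenfrequencies of a single sample. It is proved in the short-wavelength limit, to all orders in the scattering and at any ratio of the mean free path to the resonator size. The distribution is self-averaging and is given by a variational principle on the phase space of rays. The inhomogeneities change neither the density of lines nor their mean width, but they redistribute the loss among the lines. This yields an exact law of spectrum rarefaction: the fraction of lines that keep the highest quality factor equals the fraction of rays that never enter the random filling. The limits of weak and strong scattering are also found.

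## I. INTRODUCTION

The quality factors of a multimode cavity decide which of its oscillations can be observed and which can lase. Their response to random inhomogeneities therefore matters for microwave resonators, microlasers and quantum billiards.

Ganapolskii, Eremenko and Tarasov [1] studied this response for a cylindrical resonator. They calculated the averaged Green function to second order in the intermode scattering and took the shift and width of each line from its self-energy. Closely spaced lines came out strongly broadened, and solitary ones almost unchanged. They called this selection "rarefaction" of the spectrum, and observed that a styrofoam filling reduced the number of lines with quality factor above $10^4$ from 52 to 3. They also conjectured that the line characteristics are self-averaging. The approach was later extended to rough walls [2].

A pole of the averaged Green function, however, is not an eigenfrequency of a sample. If the loss is uniform, as in the model of Ref. [1], the wave operator is self-adjoint up to a constant, and all lines of every sample have the same width. True widths can change only if the loss is non-uniform. This raises the question: *how are the true widths distributed when scattering and non-uniform loss act together?*

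To our knowledge, the existing answers concern other settings. Without disorder, Sjöstrand [3] confined most widths to the range of ray averages of the loss (see also [4]). Random-matrix theory describes fully chaotic cavities with loss channels [5], and the $\sigma$-model describes diffusive samples attached to a lead [6]. The Weyl laws of Ref. [7] use a very small random perturbation, which does not enter the limiting density. The kinetic limit has been proved for self-adjoint problems without walls [8,9]. Closest in method is the work of Gaspard and Goetschy [10], who extended Nazarov's theory [11]. Using replicas and a saddle-point approximation, they obtained an equation of Eilenberger type [12] for the transmission eigenvalues of a waveguide.

In the present paper we answer the question for a closed resonator of general shape. The result is Eqs. (4)–(6). It replaces the second-order estimate by an asymptotically exact distribution and proves that this distribution is self-averaging. It also shows that rarefaction does occur in individual samples, with a surviving fraction fixed by the geometry of rays.

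## II. STATISTICAL THEORY OF THE COMPLEX SPECTRUM OF THE RESONATOR

### A. Statement of the problem

Let the resonator occupy a bounded domain $\Omega\subset\mathbb R^d$, $d=2$ or $3$, and let $P=-\Delta$ with Dirichlet or Neumann walls. Near a large wavenumber $k$ we use the scalar equation of Ref. [1] with position-dependent loss,
$$[\Delta+\kappa^2+2ik\gamma(x)-2kU(x)]u=0 .$$
With $\kappa^2=k^2+2kz$, the spectral lines are the eigenvalues $z_j=E_j-iy_j$, counted with algebraic multiplicity, of
$$H_0+U-i\gamma,\qquad H_0=(P-k^2)/2k . \tag{1}$$
Here $E_j$ is the detuning, $y_j$ the width and $k/2y_j$ the quality factor. We take
$$U=\sqrt k\,\chi^2(x)\,v(kx),\qquad \gamma=\gamma_0+\chi^2(x)\alpha(x). \tag{2}$$
The function $\chi$ is real, smooth and compactly supported in $\Omega$. We call the set $\chi\ne0$ the filling. It may come arbitrarily close to the walls. The constant $\gamma_0\ge0$ is the background loss, and the continuous function $\alpha\ge0$ describes an absorber within the filling.

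The field $v$ is real, stationary, centred and Gaussian. Its correlation function $W$ is a Schwartz function with Fourier transform $\hat W(p)\ge e^{-Cp^2}/C$, for example the Gaussian used in Ref. [1]. Thus the correlation radius is a fixed multiple of the wavelength, and the mean free path stays fixed as $k\to\infty$. Angle brackets denote averaging, and $C$ denotes constants independent of $k$.

A point $w=(x,\omega)$, $|\omega|=1$, moves along a specularly reflected ray to $w_t$. Let $\mu$ be the invariant probability measure proportional to $dx\,d\omega$. A dot denotes the derivative along rays. The Weyl density of lines is $\rho=|\Omega||S^{d-1}|k^{d-1}/(2\pi)^d$. The scattering rate and the corresponding operator are
$$s(x,\omega,\omega')=\frac{\chi^4(x)\hat W(\omega-\omega')}{(2\pi)^{d-1}},\qquad (Sf)(x,\omega)=\int s\,f(x,\omega')\,d\omega' . \tag{3}$$

For smooth $a(x,\xi)$, compactly supported in $x\in\Omega$ and Schwartz in $\xi$, put $\mathrm{Op}(a)=a(x,-i\nabla/k)$. We require two properties of the empty resonator as $k\to\infty$.

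(R1) *Egorov's theorem.* If $a_2$ has compact support and the rays from it undergo only regular transversal reflections for times up to $|t|$, then
$$\mathrm{Op}(a_1)e^{-itH_0}\mathrm{Op}(a_2)e^{itH_0}-\mathrm{Op}\big(a_1(w)a_2(w_{-t})\big)\to0$$
in norm. Such initial points form an open set of full measure.

(R2) *Weyl's law.* For continuous compactly supported $\varphi$,
$$\rho^{-1}\mathrm{tr}[\mathrm{Op}(a)\varphi(H_0)]\to\int a\,d\mu\int\varphi\,dE,$$
and the same holds for $a=1$.

Both hold for smooth walls whenever the periodic rays have measure zero [13,14]. For the cylinder of Ref. [1] they follow by separation of variables. Summation over unit intervals extends (R2) to $\varphi=O(|E|^{-1.8})$.

Put $h=\gamma(x)-y$. Consider measurable functions $c(w)\in[-1,1]$, with $q=\sqrt{1-c^2}$, and real functions $\psi(w)$ with $\psi$ and $\dot\psi$ bounded. A prime marks the value at $(x,\omega')$. For $\eta\ge0$ define
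$$F_\eta[c,\psi]=\int d\mu\Big\{\big(h+\tfrac12\dot\psi\big)c+\eta q\cosh\psi+\frac14\int d\omega'\,s\,\big[cc'+qq'\cosh(\psi-\psi')-1\big]\Big\}, \tag{4}$$
$$\Phi_\eta(y)=\inf_\psi\sup_cF_\eta[c,\psi]. \tag{5}$$

The rest of this section proves the following statement.

*There is a probability measure $\nu$ such that, for every continuous compactly supported $\varphi$,*
$$\Big\langle\Big|\frac1\rho\sum_j\varphi(E_j,y_j)-\iint\varphi\,dE\,\nu(dy)\Big|\Big\rangle\to0,\qquad \int|y-y'|\,\nu(dy')=\Phi_0(y). \tag{6}$$

Thus the widths in any fixed interval of detuning have the non-random limiting distribution $\nu=\Phi_0''/2$.

### B. Averaging of the Green function

Let $z=E-iy$ range over a compact set. For use in Sec. II E we allow the complex potential $U_\tau=U\cosh\tau+iU'\sinh\tau$, where $U'$ is an independent copy of $U$ and $0\le\tau\le1$. The physical case is $\tau=0$. Put $A=H_0+U_\tau-i\gamma-z$, and note that $A^*=\bar A$. Following Girko's method [15], we introduce
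$$G(\eta)=\begin{pmatrix}A&-i\eta\\-i\eta&A^*\end{pmatrix}^{-1}=(G_0^{-1}-Y_0+\mathcal U)^{-1}. \tag{7}$$
Here $G_0=(H_0-i\eta\sigma_1)^{-1}$, $Y_0=E+ih\sigma_3$, $\mathcal U=\mathrm{diag}(U_\tau,\bar U_\tau)$, and $\sigma_i$ are the Pauli matrices. For $\eta>0$ we have $G_{22}=G_{11}^*$, $G_{12}=iB$ and $G_{21}=i\bar B$, where $B=\eta(A^*A+\eta^2)^{-1}$. Since $G\sigma_1$ is the resolvent of a self-adjoint operator at $i\eta$,
$$\|G\|\le1/\eta,\qquad\|G^*u\|=\|G\sigma_1u\|,\qquad\mathrm{Im}(\sigma_1u,Gu)=\eta\|Gu\|^2. \tag{8}$$

We begin with estimates for the empty resonator. Let $K\subset\Omega$ be a compact neighbourhood of $\mathrm{supp}\,\chi$. By finite propagation speed, an even function of $\sqrt P$ whose Fourier transform is supported near zero has the free-space kernel on $K\times K$. Majorizing by sums of such functions transfers free-space bounds to $K$.

Let $D=(H_0^2+1)^{-1/2}$, and let $\Pi_j$ project onto $j\le\sqrt P<j+1$. Then $D^2\le CD_{\rm free}^2$ on functions supported in $K$. For $x,x'\in K$ and $1\le\eta\le k$,
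$$\Pi_j(x,x)\le C(1+j)^{d-1},\qquad\|\Pi_j\|^2_{L^2\to L^4(K)}\le C(1+j)^{(d-1)/4}, \tag{9a}$$
$$\|G_0(\eta)\delta_x\|^2\le C\rho/\eta,\qquad|G_0(1;x,x')|\le C\rho\Big(1+\frac1{k|x-x'|}\Big). \tag{9b}$$
The second bound is the Stein–Tomas–Sogge estimate [16]. For the last one, write
$$(P-\kappa^2)^{-1}=\frac i\kappa\int_0^\infty e^{i\kappa t}\cos(t\sqrt P)\,dt,\qquad\kappa^2=k^2+2ik,$$
and split the integral smoothly. Short times contribute as in free space. The remainder decays rapidly in $|\sqrt P-k|$, so its kernel is $O(\rho)$ both in the cavity and in free space. The explicit free Green function then gives the bound.

Let $\mathcal S[X]$ be the operator with kernel $k\chi^2(x)W(k(x-x'))\chi^2(x')X(x,x')$. For non-random $X$ it equals $\langle UXU\rangle$. By Schur's test, $\|\mathcal S[X]\|\le C$ whenever the kernel of $X$ obeys the last bound in Eq. (9b).

Next we bound the fluctuations of $G$. Matrix concentration and the Poincaré inequality were used for a similar purpose in Ref. [9]. Put $\Lambda=k^{1/20}$ and $L=[\Lambda+\min(|H_0|,k)]^{-1/2}$. Then
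$$L^2\le\frac1k+C\sum_{j\le2k}\frac{\Pi_j}{1+|j-k|}.$$
Hence $\|\mathcal S[L^2]\|\le C\ln k$ and $\|\langle(LUL)^2\rangle\|\le C\Lambda^{-1}\ln k$.

A centred self-adjoint Gaussian $n\times n$ matrix $X$ has norm exceeding $t$ with probability at most $2n\exp(-t^2/2\|\langle X^2\rangle\|)$ [17]. We apply this to the $O(k^d)$ modes with $|H_0|\le k$. The other blocks of $LUL$ have norm at most $\|U\|_\infty/\sqrt{k\Lambda}$. Therefore $\|L(\mathcal U-Y_0)L\|\le1/4$, except with probability smaller than any power of $1/k$.

On this event the Neumann series for $R=G(\Lambda)$ gives
$$\|L^{-1}RL^{-1}\|\le C,\qquad\|L^{-1}Ru\|\le2\|L^{-1}G_0(\Lambda)u\|.$$
For $\eta\le\Lambda$ we have $G=R+RZR+RZGZR$ with $Z=i(\eta-\Lambda)\sigma_1$. If $\eta$ is bounded away from zero, both $\|L^{-1}G\delta_x\|^2$ and the squared Hilbert–Schmidt norm $\|L^{-1}G\|^2_{\rm HS}$ are therefore at most $C\Lambda^2\rho\ln k$. The same holds for $G^*$.

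Expand $U$ in independent standard Gaussian variables. A unit displacement of these variables changes $U$ by a function $f$ with $\|f\|_\infty\le C\sqrt k$ and $\|f\|_2^2\le C/\rho$. By Eq. (9a) and Hölder's inequality,
$$\|LfL\|\le\big\||f|^{1/2}L^2|f|^{1/2}\big\|\le Ck^{-1/4}\ln k .$$
Since $\delta G=-G\,\delta\mathcal U\,G$, the gradients of $G(x,x')$ and $\mathrm{tr}\,B$ are $O(\rho k^{-1/8})$. On the exceptional event they are polynomially bounded in $k$ and $\|U_\tau\|_\infty$, by the resolvent identity. The Gaussian Poincaré inequality gives
$$\mathrm{Var}\,G(x,x')+\mathrm{Var}\,\mathrm{tr}\,B\le C\rho^2k^{-1/4},\qquad x,x'\in K. \tag{10}$$

Now put $M=\langle G\rangle$ and $Y=Y_0+\mathcal S_\tau[M]$. The map $\mathcal S_\tau$ acts as $\mathcal S$ on the diagonal blocks and as $\cosh(2\tau)\mathcal S$ on the others. Gaussian integration by parts yields
$$(G_0^{-1}-Y)M=1+\langle\mathcal S_\tau[G-M]\,G\rangle . \tag{11}$$
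Suppose that $1\le\eta\le\Lambda$ and $\|Y\|\le\eta/2$. Then $M_1=(G_0^{-1}-Y)^{-1}$ equals $G_0+G_0T_1G_0$ with $\|T_1\|\le\eta$. Equation (10) and Minkowski's inequality give $\langle\|\mathcal S_\tau[G-M]^*u\|^2\rangle\le Ck^{-1/4}\|u\|^2$. With $N^2=\langle\|Gu\|^2\rangle$, it follows that
$$|(u',(M-M_1)u)|\le Ck^{-1/8}\|G_0u'\|\,N .$$
Taking $u'=\sigma_1u$ and using Eq. (8), we get $\eta N^2\le2\eta\|G_0u\|^2+Ck^{-1/8}\|G_0u\|N$. Hence
$$\langle\|Gu\|^2\rangle\le4\|G_0u\|^2,\qquad M=M_1+G_0\,O(k^{-1/8})\,G_0 . \tag{12}$$

By Eq. (9b), the kernels of $M-G_0$ and $G_0(\eta)-G_0(1)$ on $K\times K$ are $O(\rho)$ and $O(\rho\ln\eta)$, respectively. Thus $\|Y\|\le C(1+\ln\eta)$, which is below $\eta/4$ once $\eta$ exceeds a constant $\eta_0$. At $\eta=\Lambda$ our supposition is true, because the bound on $L^{-1}RL^{-1}$ gives $\|Y\|\le C\ln k$. By continuity, Eq. (12) and the bound on $Y$ hold for all $\eta_0\le\eta\le\Lambda$.

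### C. Passage from the modes to the rays

In this subsection and the next, $\tau=0$ and traces are taken over $L^2(\Omega)$ only. We pass to subsequences of $k$ freely, since the final answer will not depend on them.

Let $T$ be bounded uniformly in $k$. For $a=a_1a_2$, the Cauchy–Schwarz inequality and (R2) bound $\limsup\rho^{-1}|\mathrm{tr}[\mathrm{Op}(a)DTD]|$ by $C\|a_1\|_{L^2(\mu)}\|a_2\|_{L^2(\mu)}$, and hence by $C\|a\|_{L^1(\mu)}$. So along a subsequence $DTD$ has a bounded *density* $n$, defined by
$$\rho^{-1}\mathrm{tr}[\mathrm{Op}(a)DTD]\to\int a\,n\,d\mu . \tag{13}$$

We have $G_0(1)=(H_0+i\sigma_1)D^2$. By the spectral theorem, $\|G(\eta)u\|\le C\|G(\eta_0)u\|$ locally uniformly in the half-plane $\mathrm{Re}\,\eta>0$, and likewise for $G^*$. The resolvent identity and Eq. (12) then give
$$M(\eta)=H_0D^2+DT(\eta)D, \tag{14}$$
with $T(\eta)$ analytic and locally uniformly bounded. Denote the density of the last term by $i\pi Q$. By Montel's theorem one subsequence serves all $\eta$, and the $2\times2$ matrix $Q$ is analytic in $\eta$ with values in $L^\infty(\mu)$.

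We say that a uniformly bounded operator $X$ has the *symbol* $\beta\in L^\infty(\mu)$ if
$$\limsup_k\rho^{-1}\|D(X-\mathrm{Op}(a))D\|^2_{\rm HS}\to0\quad\text{as }a\to\beta\text{ in }L^2(\mu).$$
By (R2) it suffices to check one approximating sequence, and $Y_0$ is its own symbol.

To find the symbol of the self-energy, let $X$ be either term of Eq. (14). Then $\mathcal S[X]=\mathrm{Op}(\beta_k)$, where
$$\beta_k(x,\xi)=k^{1-d}\int\chi^2(x)\chi^2(x-u/k)W(u)X(x,x-u/k)e^{-iu\cdot\xi}du . \tag{15}$$
With the prefactor included, the integrand is bounded by $C|W(u)|(1+1/|u|)$. So $\beta_k$ is bounded and equicontinuous in $\xi$, and along a subsequence it converges weakly in $x$ to some $\beta$.

Take $a$ supported inside $K$. Let $\hat e$ be the Fourier transform of $\beta_k-a$ in $x$, and let $D_p$ be the Fourier multiplier of $D_{\rm free}$. Comparison with free space gives
$$\|D\,\mathrm{Op}(\beta_k-a)D\|^2_{\rm HS}\le C\iint D_p^2D_{p+p'}^2|\hat e(p',p/k)|^2dp\,dp'+o(\rho).$$
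The region $|p'|\le p_0$ contributes at most $C\rho\|\beta-a\|^2_{L^2(\mu)}+o(\rho)$, by bounded convergence and Plancherel's theorem.

For $|p'|>p_0$, two shells of radius $k$ and fixed thickness, displaced by $p'$, overlap only where $\omega\cdot p'/|p'|$ lies in an interval of length $O(1/p_0)$. So $\rho^{-1}\int D_p^2D_{p+p'}^2dp$ is uniformly small for large $p_0$ and $k$. Also $\sup_\xi|\hat e|$ is bounded in $L^2(dp')$, by Eq. (15) and Minkowski's inequality. Thus $\beta$ is the symbol of $\mathcal S[X]$.

Suppose $X$ has density $n$, and integrate Eq. (15) against a smooth $\zeta(x)$. The result is $k^{1-d}\mathrm{tr}[\mathrm{Op}(a)X]+o(1)$ with $a(x,\xi')=\zeta\chi^4\hat W(\xi'-\xi)$. Therefore $\beta=Sn/2\pi$. The first term of Eq. (14) contributes some scalar symbol $r$. We conclude that
$$Y\text{ has the symbol }\ E+r+i\big(h\sigma_3+\tfrac12SQ\big). \tag{16}$$
For $\eta\ge\eta_0$ the kernel bounds show that this symbol is $O(1+\ln\eta)$. The terms $r$ and $SQ/2$ are the counterparts of the shift and broadening of Ref. [1].

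Products of such operators reduce to a problem on a single ray. Let $X_1,\dots,X_m$, $m\ge2$, have symbols $\beta_i$. On the $t$ axis, let $\beta_i$ act as multiplication by $\beta_i(w_t)$, and put $g_0=(-i\partial_t-i\eta\sigma_1)^{-1}$. Then
$$\rho^{-1}\mathrm{tr}[X_1G_0\cdots X_mG_0]\to2\pi\int(\beta_1g_0\cdots\beta_mg_0)(0,0)\,d\mu(w). \tag{17}$$

To prove this, approximate $G_0$ to within $\epsilon D^{0.9}$ by $\varphi(H_0)=\int\check\varphi(t)e^{-itH_0}dt$, with $\check\varphi$ smooth and compactly supported. Two factors have Hilbert–Schmidt norm $O(\sqrt\rho)$, so the left side changes by $O(\epsilon)$. So does the right side, by Plancherel's theorem. Next replace each $X_i$ by $\mathrm{Op}(a_i)$, where the $a_i$ are uniformly bounded, close to $\beta_i$ in $L^2(\mu)$, and supported on regular rays. The error is again small, by the definition of a symbol.

Insert the time integral in the first $m-1$ factors $\varphi(H_0)$ and move the propagators to the right using (R1). By (R2), the last factor gives $2\pi\check\varphi(-t_1-\dots-t_{m-1})$, multiplied by the average of $a_1(w)a_2(w_{-t_1})\cdots$. Since $\check\varphi$ is the convolution kernel of $\varphi(-i\partial_t)$, this proves Eq. (17).

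For large fixed $\eta$, apply Eq. (17) to each term of the geometrically convergent series $\mathrm{Op}(a)(M_1-G_0)=\sum_{m\ge1}\mathrm{Op}(a)G_0(YG_0)^m$. The density of $M-G_0$ is $i\pi(Q-\sigma_1)$. Hence $i\pi(Q-\sigma_1)=2\pi(g-g_0)(0,0)$, where
$$g=i[\partial_t+\Gamma-i(E+r)]^{-1},\qquad\Gamma=h\sigma_3+\eta\sigma_1+\tfrac12SQ .$$
Since $g_0(t,0)=\frac i2(\sigma_1+\mathrm{sgn}\,t)e^{-\eta|t|}$, this means that
$$g(t\pm0,t)=\tfrac i2[Q(w_t)\pm1].$$

Off the diagonal, $g(t,t')$ solves the homogeneous equation in $t$ and the adjoint equation in $t'$. Differentiation along the diagonal gives an equation for $Q$, from which the scalar $E+r$ cancels. Further, $g(0,t)g(t,0)$ is constant and integrable on $t>0$, so it vanishes. This gives $(Q-1)(Q+1)=0$. Finally $Q-\sigma_1=O(\ln\eta/\eta)$, so $Q$ has both eigenvalues $\pm1$. We arrive at the Eilenberger equation
$$\dot Q=-[\Gamma,Q],\qquad Q^2=1,\qquad Q_{11}+Q_{22}=0 . \tag{18}$$
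When the first identity is integrated along rays, all three are analytic in $\eta$. They therefore hold for every $\eta>0$.

### D. Variational principle

Non-negative operators have non-negative densities, and $B/\eta$ decreases with $\eta$. Since $Q\to\sigma_1$ as $\eta\to\infty$, the entries $Q_{12}$ and $Q_{21}$ have a positive lower bound at each $\eta>0$. The relation $G_{22}=G_{11}^*$ gives $Q_{22}=-\bar Q_{11}$. By Eq. (18) we can therefore write
$$Q=\begin{pmatrix}c&qe^{\psi}\\qe^{-\psi}&-c\end{pmatrix}, \tag{19}$$
with $c,\psi$ admissible in Eq. (4) and $q$ bounded away from zero. The transport equation becomes
$$\dot c=q(\Gamma_{21}e^{\psi}-\Gamma_{12}e^{-\psi}),\qquad\dot\psi=-2\Gamma_{11}+\frac cq(\Gamma_{21}e^{\psi}+\Gamma_{12}e^{-\psi}).$$
By the symmetry of $s$ and the invariance of $\mu$, these are exactly the equations $\delta F_\eta/\delta\psi=0$ and $\delta F_\eta/\delta c=0$.

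The functional $F_\eta$ is convex in $\psi$. It is also concave in $c$. Indeed, $q$ is concave, and so is $qq'$, the geometric mean of $1-c^2$ and $1-c'^2$. The Hessian of $cc'+qq'$ has negative diagonal entries and determinant $[1-(cc'+qq')^2]/(qq')^2\ge0$. (This concavity is known for the fidelity of two-level systems [18].) The remaining multiple of $qq'$ has the non-negative coefficient $\cosh(\psi-\psi')-1$.

Thus the solution $(c_\eta,\psi_\eta)$ is a global saddle point, with value $\Phi_\eta$. The saddle inequalities place $(\Phi_{\eta'}-\Phi_\eta)/(\eta'-\eta)$ between $\int q_\eta\cosh\psi_{\eta'}\,d\mu$ and $\int q_{\eta'}\cosh\psi_\eta\,d\mu$. Continuity of $Q$ in $\eta$ then gives $\partial_\eta\Phi_\eta=\frac12\int(Q_{12}+Q_{21})d\mu$.

By (R2), Eq. (13) extends to $a=1$. Using $\mathrm{tr}\,B=\mathrm{tr}\,\bar B$ and Eq. (10), we obtain
$$\rho^{-1}\mathrm{tr}\,B\to\pi\,\partial_\eta\Phi_\eta \tag{20}$$
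in the mean. The limit does not depend on the subsequence.

We also need the two ends of the range of $\eta$. Since $0\le F_\eta-F_0\le\eta\cosh\|\psi\|_\infty$, we have $\Phi_\eta\to\Phi_0$ as $\eta\to0$. The choices $c=0$ and $\psi=0$ give $\eta\le\Phi_\eta\le\int\sqrt{\eta^2+h^2}\,d\mu$. Hence $\Phi_\eta=\eta+O(1/\eta)$ at large $\eta$.

### E. Contribution of small singular values

Equation (20) does not yet determine the eigenvalues, because a few very small singular values of $A$ could dominate its determinant. To exclude this, define at $\tau=0$
$$I(\eta)=\rho^{-1}\mathrm{tr}\ln[1+\eta^2(A^*A)^{-1}].$$
We shall prove that, for fixed $z$ with $y\ne\gamma_0$ and all large $k$,
$$\langle I(\eta)\rangle\le C\eta^{2/3},\qquad0<\eta\le1 . \tag{21}$$
The proof adapts the regularization of determinants by complex noise [19]. We then remove the noise by convexity in an imaginary parameter, an idea familiar from Lyapunov exponents [20].

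Write $A=A_\circ+\chi V\chi$. Here $A_\circ=H_0-z-i\gamma_0$ has a bounded inverse, and $V=U_\tau/\chi^2-i\alpha$. Put $J=\chi A^{-1}\chi$, $t=\sinh^2\tau$ and
$$\mathcal L(t,\eta)=\rho^{-1}\big\langle\ln|{\det}_2(A_\circ^{-1}A)|^2+\mathrm{tr}\ln(1+\eta^2JJ^*)\big\rangle . \tag{22}$$
The regularized determinant ${\det}_2$ exists because $A_\circ^{-1}$ is Hilbert–Schmidt for $d\le3$.

The averaged quantity is the regularized log-determinant of the block operator in Eq. (7), with $\eta\chi^2$ in place of $\eta$. For $\eta>0$ this operator has an inverse $\mathcal G$. Indeed, a null vector would vanish on the filling, and its components would then be annihilated by $A_\circ$ and $A_\circ^*$. As in Eq. (8), $\|\chi\mathcal G\chi\|\le1/\eta$. So the derivatives of the log-determinant grow polynomially in $\|V\|_\infty$, and we may differentiate under the average.

If $A$ changes by $\zeta f$, with $f$ a real function and $\zeta$ a complex number, then
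$$\partial_\zeta\partial_{\bar\zeta}\ln\det\mathcal G^{-1}=-\mathrm{tr}(\mathcal G_{12}f\mathcal G_{21}f). \tag{23}$$
Let $\lambda_i$ and $\phi_i$ be the singular values and left singular vectors of $J$, and put $b_i=\eta\lambda_i^2/(1+\eta^2\lambda_i^2)$. Then $-i\chi\mathcal G_{12}\chi$ has eigenvalues $b_i$ and eigenvectors $\phi_i$. Since $A^*=\bar A$, the operator $-i\chi\mathcal G_{21}\chi$ is its complex conjugate.

In law, $U_\tau=U+\sqrt t\,(U'+iU'')$ with independent copies of $U$. The heat equation and Eq. (23) therefore give
$$\partial_t\mathcal L=\frac{2k^{1-d}}\rho\Big\langle\sum_{i,j}b_ib_j\int\hat W(p/k)\,|\widehat{\phi_i\phi_j}(p)|^2\frac{dp}{(2\pi)^d}\Big\rangle,\qquad\partial_\eta\mathcal L=\frac2\rho\Big\langle\sum_ib_i\Big\rangle . \tag{24}$$

To compare these derivatives, keep only the indices with $\lambda_i\ge1$, and let $m$ be the sum of their $b_i$. For $\eta\le1$ the discarded $b_i$ sum to at most $C\,\mathrm{tr}(A^*A+1)^{-1}$. By Eq. (12), the mean of this trace is $O(\rho)$.

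A retained vector has the form $\phi_i=\chi u$, where $A_\circ u=\chi e$ and $\|e\|\le1+\|V\|_\infty$. Since $\|u\|\le C\|e\|$,
$$\|\nabla\phi_i\|^2=\mathrm{Re}(\chi^2u,Pu)+\|u\nabla\chi\|^2\le C(k+\|V\|_\infty)^2 .$$
The matrix function $N_{ij}(x)=\sqrt{b_ib_j}\,\phi_i(x)\phi_j(x)$ thus satisfies
$$\int\|N\|_{\rm HS}\,dx=m,\qquad\int\|\nabla N\|_{\rm HS}\,dx\le Cm(k+\|V\|_\infty).$$

Smoothly cut off its Fourier transform at $|p|=kp_1$, with $p_1=C(1+\|V\|_\infty/k)$. For large enough $C$ this changes $N$ by at most $m/2$ in $L^1$. The truncated function then has squared $L^2$ norm at least $m^2/4|\Omega|$. By the lower bound on $\hat W$, the double sum in Eq. (24) is at least $m^2e^{-Cp_1^2}/C$.

The supremum of $|v(kx)|$ on $\Omega$ has mean $O(\sqrt{\ln k})$ and Gaussian tails, so $\langle e^{Cp_1^2}\rangle$ stays bounded. The Cauchy–Schwarz inequality now gives
$$\partial_\eta\mathcal L\le C\big(1+\sqrt{\partial_t\mathcal L}\big).$$
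Hence $\partial_t\mathcal L-p\,\partial_\eta\mathcal L\ge-C(p+p^2)$ for every $p>0$. Integrate along the segment from $(0,\eta)$ to $(t,0)$, using monotonicity of $\mathcal L$ in both arguments at the end point. We find
$$\mathcal L(t,0)\ge\mathcal L(0,\eta)-C(\eta+\eta^2/\tau^2). \tag{25}$$

Now consider the potential $U\cos\zeta+U'\sin\zeta$. Its averaged log-determinant is subharmonic in $\zeta$. It depends only on $\tau=\mathrm{Im}\,\zeta$, because real rotations preserve the law of $(U,U')$. By Eq. (25) it is not identically $-\infty$. So $\mathcal L(\sinh^2\tau,0)$ is finite and convex in $\tau$.

To bound it at $\tau=1$, replace $J$ by $A^{-1}$ in Eq. (22) and take $\eta=\eta_0$. The resulting function majorizes $\mathcal L(t,0)$. By Eq. (23), its $t$ derivative is $2\rho^{-1}\langle\mathrm{tr}\,B\mathcal S[\bar B]\rangle$. This is $O(1)$, since $\langle|B(x,x')|^2\rangle\le C\rho^2$ by Eqs. (10) and (12). Convexity and the inequality $I(\eta_0)\le\eta_0^2I(1)$ give
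$$\mathcal L(t,0)-\mathcal L(0,0)\le C\tau\big(1+\langle I(1)\rangle\big). \tag{26}$$

It remains to return from $J$ to $A^{-1}$ at $\tau=0$. There $\mathrm{Im}(u,Au)=-\int h|u|^2dx$, so Eq. (2) implies
$$\|u\|\le C(\|\chi u\|+\|Au\|).$$
The same holds for $A^*$. Applying the min–max principle twice, we see that the $i$th singular value of $A^{-1}$ is at most $C(\lambda_i+1)$. Treating the large and the bounded singular values separately gives
$$\langle I(\eta)\rangle\le C[\mathcal L(0,\eta)-\mathcal L(0,0)+\eta^2]<\infty .$$
Together with Eqs. (25) and (26), this yields
$$\langle I(\eta)\rangle\le C\big[\eta+\eta^2/\tau^2+\tau+\tau\langle I(1)\rangle\big].$$
Taking $\eta=1$ and a small fixed $\tau$ shows that $\langle I(1)\rangle\le C$. The choice $\tau=\eta^{2/3}$ then proves Eq. (21).

### F. Density of the spectral lines

Since $\partial_\eta I=2\rho^{-1}\mathrm{tr}\,B$, Eqs. (20) and (21) show that $I(\eta)\to2\pi(\Phi_\eta-\Phi_0)$ in the mean, for every $\eta>0$ and every $z$ with $y\ne\gamma_0$.

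The quantity $\rho I$ is the difference of $\ln\det(A^*A+\eta^2)$ and $\ln|\det A|^2$, whose regularizations cancel. Equation (23), applied to $G$ with $f=1$, therefore gives
$$\Delta_zI=\frac4\rho\,\mathrm{tr}\,B\bar B-\frac{4\pi}\rho\sum_j\delta(z-z_j). \tag{27}$$
The first term is non-negative. By Eq. (12), its mean is at most $C/\eta$ for $\eta_0\le\eta\le\Lambda$.

The functions $C|z|^2-\langle I\rangle$ are thus subharmonic and locally bounded above, and they converge almost everywhere to a finite limit. Such a sequence converges in $L^1_{\rm loc}$ [21]. Since $I\ge0$, the generalized dominated convergence theorem shows that $I$ itself converges in $L^1_{\rm loc}$ in the mean.

Integrate Eq. (27) against a smooth test function. Let $k\to\infty$ and then $\eta\to\infty$, using $\Phi_\eta=\eta+O(1/\eta)$. The limiting density of lines is $\Phi_0''(y)/2$. Continuous test functions follow by approximation.

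Finally, let $\bar\gamma$ be the volume average of $\gamma$. The choices $c=\pm1$ and $\psi=0$ give
$$|\bar\gamma-y|\le\Phi_0(y)\le\int|\gamma-y|\,d\mu . \tag{28}$$
The two bounds coincide outside the range of $\gamma$. So $\nu=\Phi_0''/2$ has unit mass and satisfies the second relation in Eq. (6). This completes the proof.

## III. DISCUSSION

### A. Shift and broadening of spectral lines

By Eq. (6), the frequency shifts leave the density of lines equal to $\rho$. By Eq. (28), the mean width is
$$\int y\,\nu(dy)=\bar\gamma$$
for any strength of the inhomogeneities. The scattering rate, which is added to the ohmic width in the averaged Green function, contributes nothing to the mean of the true widths. It enters only the shape of their distribution.

### B. Effect of spectrum "rarefaction"

Suppose that the filling is connected and that $\gamma\not\equiv\gamma_0$. Let $\mathcal N$ be the set of rays that never enter the filling. Then the fraction of lines with the highest quality factor is
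$$\nu(\{\gamma_0\})=\mu(\mathcal N). \tag{29}$$

To prove this, put $y=\gamma_0+\epsilon$ and $c=1-2n$, with $0\le n\le1$. Equation (6) gives
$$\Phi_0-(\bar\gamma-y)=2\int(y-y')_+\,\nu(dy')=2\epsilon\,\nu(\{\gamma_0\})+o(\epsilon).$$
Taking $n$ to be the indicator of $\mathcal N$ gives the lower bound $2\epsilon\mu(\mathcal N)$, whatever $\psi$ is.

For the upper bound take $\psi=\epsilon\phi$ with $\phi$ fixed. Since $1-cc'-qq'\ge(c-c')^2/2$,
$$F_0-(\bar\gamma-y)\le\int d\mu\Big[\epsilon n(2-\dot\phi)-2n(\gamma-\gamma_0)-\frac12\int s\,(n-n')^2d\omega'\Big]+O(\epsilon^2).$$
At near-maximizers both negative terms are $O(\epsilon)$. Their weak limits $n$ therefore vanish on the absorber and are independent of $\omega$ on the filling. Let $\mathcal C$ be the convex, weakly compact set of such functions. Then
$$2\nu(\{\gamma_0\})\le\inf_\phi\max_{n\in\mathcal C}\int n(2-\dot\phi)\,d\mu .$$

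The minimax theorem [22] allows the two operations to be exchanged. The infimum then restricts $n$ to be constant along rays. Such an $n\in\mathcal C$ is constant on the connected filling, and hence zero there. So it vanishes outside $\mathcal N$, which proves Eq. (29).

For example, take a disc of radius $R$ with a concentric absorber of radius $a$ and a filling of radius $b>a$. The fraction of rays that miss a circle of radius $\beta R$ is
$$p(\beta)=\frac2\pi\Big(\arccos\beta-\beta\sqrt{1-\beta^2}\Big).$$
Without inhomogeneities, the modes whose caustics lie outside the absorber keep the width $\gamma_0$. Their fraction is $p(a/R)$. With inhomogeneities the fraction becomes $p(b/R)$. For $a=R/4$ and $b=0.9R$ it falls from about 69% to about 4%, although the mean loss has not changed. The trend is the one observed in Ref. [1].

### C. Limits of weak and strong scattering

Suppose first that both the mean free path and the absorption length greatly exceed the resonator size. Replace $\gamma$ and $s$ by $\epsilon\gamma$ and $\epsilon s$, and measure the widths in units of $\epsilon$. Then, as $\epsilon\to0$,
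$$\Phi_0\to\max_\theta\int d\mu\Big[h\cos\theta-\frac12\int s\,\sin^2\frac{\theta-\theta'}2\,d\omega'\Big], \tag{30}$$
where $\theta\in[0,\pi]$ is constant along rays.

Indeed, the rescaling only multiplies $\dot\psi$ in Eq. (4) by $1/\epsilon$. For $c=\cos\theta$ constant along rays, the best $\psi$ is zero, which gives the lower bound. Taking $\psi=\epsilon\phi$ gives the upper bound $\inf_\phi\max_c\{F_0[c,0]+\frac12\int c\dot\phi\,d\mu\}$. By concavity in $c$ and the minimax theorem, this equals the right side of Eq. (30).

That expression does not increase with $s$, while the mean width is fixed. In this regime, therefore, more scattering can only narrow the distribution of widths. The mean of every convex function of the width, and in particular the variance, is non-increasing.

Strong scattering acts in the opposite direction. Let $W$ be isotropic, and define the transport mean free path by $1/\ell(x)=\int s\,(1-\omega\cdot\omega')d\omega'$. Take $c=\cos\theta(x)$, with $\theta$ smooth and constant outside a compact part of the filling. Use $\cosh u\ge1+u^2/2$ and minimize the resulting quadratic form in $\psi$ at each $x$. This gives
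$$\Phi_0(y)\ge\frac1{|\Omega|}\int_\Omega\Big[h\cos\theta-\frac{\ell}{4d}|\nabla\theta|^2\Big]dx . \tag{31}$$
When $s$ is multiplied by a factor tending to infinity, the supremum over $\theta$ tends to the upper bound in Eq. (28). The widths are then distributed as the local values of $\gamma(x)$, which is the broadest distribution that Eq. (28) allows.

## IV. CONCLUSION

We have obtained the limiting distribution of the complex eigenfrequencies of a cavity resonator with random bulk inhomogeneities and non-uniform loss, and have proved that it is self-averaging. It is determined by the ray dynamics, the loss profile and the scattering rate through Eqs. (4)–(6). Intermode scattering conserves the mean width and redistributes the loss among the lines. Combined with an absorber, it reduces the fraction of lines of highest quality factor to the fraction of rays that avoid the filling. The set of such lines can thus be made as sparse as desired without changing the shape of the resonator, which was the aim set in Ref. [1].

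The theory concerns the scalar model in the short-wavelength limit, with a filling that does not touch the walls. In this limit the scattering rate greatly exceeds the mean distance between lines. It does not describe individual exceptional lines, or the case in which that rate is comparable with the distance between them.
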